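\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Panchenko's concentration inequality
for empirical processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Panchenko's self-normalized
concentration inequality for the supremum $Z$ of an empirical process,
in the stronger form $\p(|Z-\e Z|\geq 2\sqrt{Vt})\leq 2e^{-t}$.
The proof bounds a single exponential moment. It needs no convex distance,
no medians and no comparison of tails, and its one computation is a
two-point inequality that reduces to $(1-r)^3\geq 0$. A variant of the
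argument gives Panchenko's Vapnik-Chervonenkis type inequality.
\end{abstract}

\section{Introduction and main results.}

Let $(\Omega,\mu)$ be a probability space, let $\F$ be a countable class of
real measurable functions on $\Omega$, and let $x,y\in\Omega^n$ be independent,
each with distribution $\mu^n$. We write $\e_y$ for the expectation in $y$
alone, and set
\begin{equation}
Z(x)=\sup_{f\in\F}\sum_{i=1}^n f(x_i),\quad
W=\sup_{f\in\F}\sum_{i=1}^n (f(x_i)-f(y_i))^2,\quad
V=\e_y W.
\label{def}
\end{equation}
We always assume that $\e Z$ is finite. Theorem 1 in Panchenko (2003) says
that, for $\alpha>0$, $t\geq 0$ and either choice of sign,
\begin{equation}
\p\Bigl(\pm(Z-\e Z)\geq 2\sqrt{Vt}\Bigr)\leq
2^{\alpha+1}\exp\Bigl\{1-\frac{\alpha}{\alpha+1}t\Bigr\}.
\label{old}
\end{equation}
Its proof starts from a one-parameter family of convex distance inequalities,
quoted from Talagrand (1995). Two separate arguments turn these into upper and
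lower deviation bounds about a median on the discrete cube, which give a tail
bound for $Z(x)-Z(y)$. Tail bounds are not preserved by averaging in $y$, so a
tail comparison lemma and a variational formula are then needed to reach
$Z-\e Z$. The later accounts known to us, Theorem 12.3 in Boucheron et al.
(2013) and Lecture 35 in \cite{Notes}, also go through tail bounds on the cube
and the comparison lemma.

Our observation is that none of these tail bounds is needed if one works with
the ratio
$$
R(x,y)=\frac{Z(x)-Z(y)}{\sqrt{W}}.
$$
The estimate $\e\cosh(sR)\leq e^{s^2}$ can be proved on the cube with no
centering, and it passes to $(Z-\e Z)/\sqrt V$ with no loss. We prepare these
two steps in two lemmas. Throughout, a ratio whose denominator is $0$ or
$\infty$ is taken to be $0$.

\begin{lemma}\label{sym}
For every $s\geq 0$,
$$
\e\cosh\Bigl(s\,\frac{Z-\e Z}{\sqrt V}\Bigr)\leq \e\cosh(sR).
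$$
\end{lemma}
{\bf Proof.}
Fix $x$ with $Z(x)<\infty$ and $0<V(x)<\infty$. Since $W=0$ forces $Z(x)=Z(y)$,
we have $Z(x)-Z(y)=R\sqrt W$ for almost all $y$. By the Cauchy-Schwarz
inequality,
$$
\frac{(Z(x)-\e Z)^2}{V}=\frac{(\e_y R\sqrt W)^2}{\e_y W}\leq \e_y R^2 .
$$
The resulting bound is trivial if $V(x)\in\{0,\infty\}$. The function
$u\mapsto\cosh(s\sqrt u)$ is a power series in $u$ with nonnegative
coefficients, so it is nondecreasing and convex for $u\geq 0$. Apply it to both
sides, use Jensen's inequality in $y$, and integrate in $x$.
\done

The second lemma concerns a uniformly distributed point $\eps\in\{0,1\}^n$.
It is a form of Maurey's convex property $(\tau)$, and we prove it in full.

\begin{lemma}\label{cube}
Let $\Phi(\eps)=\sup_f\,(c_f+\sum_{i\leq n}\eps_i f_i)$ be a real-valued
supremum of affine functions on $\{0,1\}^n$, and let
$\sigma^2=\sup_f\sum_{i\leq n}f_i^2<\infty$. Then
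$$
\e e^{\Phi}\,\e e^{-\Phi}\leq e^{\sigma^2/2}.
$$
\end{lemma}
{\bf Proof.}
Let $\e_k$ be the mean over $\eps_k$ and let $H_k g=1/\e_k(1/g)$ be the
harmonic mean. For $0\leq k\leq n$ put
$$
g_k(\eps)=\sup_f\,\exp\Bigl\{c_f+\sum_{i\leq n}\eps_i f_i
-\frac12\sum_{i\leq k}f_i^2\Bigr\}.
$$
We claim that, for $1\leq k\leq n$,
\begin{equation}
\e_k g_k\leq H_k g_{k-1}.
\label{step}
\end{equation}
With the other coordinates fixed, $g_{k-1}=\sup e^{c+a\eps_k}$ and
$g_k=\sup e^{c+a\eps_k-a^2/2}$, where both suprema run over the same set of
pairs $(c,a)$. This form is preserved if we replace $\eps_k$ by $1-\eps_k$, or
add a constant to every $c$. So we may assume that $g_{k-1}(0)=1$ and
$g_{k-1}(1)=1/r$ with $0<r\leq 1$. Then every $c\leq 0$, so $g_k(0)\leq 1$, and
$b=\max(c+a,0)$ satisfies $b\leq|a|$ and $e^{-b}\geq r$. Since
$\cosh b\leq e^{b^2/2}$,
$$
e^{c+a-a^2/2}\leq e^{b-b^2/2}\leq\frac{e^b}{\cosh b}
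=\frac{2}{1+e^{-2b}}\leq\frac{2}{1+r^2}.
$$
This bounds $g_k(1)$, and (\ref{step}) follows:
$$
\frac{\e_k g_k}{H_k g_{k-1}}\leq
\frac12\Bigl(1+\frac{2}{1+r^2}\Bigr)\frac{1+r}{2}
=1-\frac{(1-r)^3}{4(1+r^2)}\leq 1.
$$
The harmonic mean is concave, so (\ref{step}) and Jensen's inequality give
$$
\e_1\cdots\e_k\, g_k\leq \e_1\cdots\e_{k-1}H_k\, g_{k-1}
\leq H_k\,\e_1\cdots\e_{k-1}\, g_{k-1}.
$$
It is also monotone, so we can iterate and get
$\e g_n\leq H_n\cdots H_1 g_0=1/\e e^{-\Phi}$. Finally,
$g_n\geq e^{\Phi-\sigma^2/2}$.
\done

{\bf Remark.} Lemma \ref{cube} is not new. It follows from Theorem 3 and
Remark 5 in Maurey (1991), by the argument of Corollary 2 there. The scheme of
its proof, a two-point estimate tensorized by convexity, is also Maurey's and
goes back to Talagrand (1988). We have only written it for affine functions in
place of infimum convolutions, and supplied the two-point computation. The
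Cauchy-Schwarz step in Lemma \ref{sym} expresses the convexity that Panchenko
obtains from his variational formula, and the exchange of coordinates used below
is taken from his paper. Dividing by a quantity that such exchanges leave fixed
is a classical device for self-normalized sums (see Efron (1969), or Gin\'e et
al. (1997)). What we add is the way these ideas are combined.

\section{Panchenko's concentration inequality for empirical processes.}

If every $f\in\F$ is almost surely constant, then $Z=\e Z$ and $V=0$ almost
surely, and the event in (\ref{old}) has to be read with a strict inequality.
We leave this trivial case aside. Then $V(x)>0$ for every $x$.

\begin{theorem}\label{main}
Let $Z$ and $V$ be as in (\ref{def}). For all $s\geq 0$ and $t\geq 0$,
$$
\e\cosh\Bigl(s\,\frac{Z-\e Z}{\sqrt V}\Bigr)\leq e^{s^2}
\quad\mbox{and}\quad
\p\Bigl(|Z-\e Z|\geq 2\sqrt{Vt}\Bigr)\leq 2e^{-t}.
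$$
\end{theorem}

{\bf Remark.} For every $\alpha>0$, the right side of (\ref{old}) is larger
than $2e^{-t}$. Hence Theorem \ref{main} contains (\ref{old}) for both signs.
\medskip

{\bf Proof.}
For $\eps\in\{0,1\}^n$, let $z^{\eps}\in\Omega^n$ have $i$th coordinate $x_i$
if $\eps_i=1$ and $y_i$ if $\eps_i=0$, and write
$\bar\eps=(1-\eps_i)_{i\leq n}$. For each $\eps$, the pair
$(z^{\eps},z^{\bar\eps})$ has the same distribution as $(x,y)$ and the same
value of $W$.

Fix $(x,y)$ such that all $Z(z^\eps)$ are finite, as is almost surely the case.
If $0<W<\infty$, the function
$$
\Phi(\eps)=\frac{2s}{\sqrt W}\,Z(z^\eps)
=\sup_{f\in\F}\frac{2s}{\sqrt W}\sum_{i=1}^n
\bigl(f(y_i)+\eps_i(f(x_i)-f(y_i))\bigr)
$$
is of the form considered in Lemma \ref{cube}, with $\sigma^2=4s^2$. Since
$\bar\eps$ is uniform when $\eps$ is, the Cauchy-Schwarz inequality gives
$$
\e_\eps e^{sR(z^\eps,z^{\bar\eps})}
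=\e_\eps e^{(\Phi(\eps)-\Phi(\bar\eps))/2}
\leq\bigl(\e_\eps e^{\Phi}\,\e_\eps e^{-\Phi}\bigr)^{1/2}\leq e^{s^2}.
$$
If $W\in\{0,\infty\}$, the left side equals $1$. Integrating in $(x,y)$, we get
$\e e^{sR}\leq e^{s^2}$. As $R(y,x)=-R(x,y)$, this says that
$\e\cosh(sR)\leq e^{s^2}$, and Lemma \ref{sym} gives the first inequality. For
the second, let $t>0$ and use Markov's inequality with $s=\sqrt t$:
$$
\p\Bigl(|Z-\e Z|\geq 2\sqrt{Vt}\Bigr)\leq\frac{e^{t}}{\cosh 2t}\leq 2e^{-t}.
$$
This completes the proof.
\done

Notice that Lemma \ref{cube} corresponds to the single case $\alpha=1$ of
Talagrand's family. In the proof by medians that case gives only the exponent
$t/2$, and one must let $\alpha$ grow to approach the exponent $t$. Here it
gives the exponent $t$ at once. The best bound that (\ref{old}) provides for one
tail, when $t\geq\log 2$, is $\exp\{1-t+2\sqrt{t\log 2}\}$, so the gain is an
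unbounded factor.

\section{A Vapnik-Chervonenkis type inequality.}

This section is not needed for Theorem \ref{main}. Its purpose is to show that
the convex distance and the comparison lemma can also be removed from their
other application, Theorem 2 in Panchenko (2003). For square integrable
$f\in\F$, let
$$
Q_nf=\int f\,d\mu-\frac1n\sum_{i=1}^n f(x_i),\qquad
R_nf=\frac1n\sum_{i=1}^n(2\eps_i-1)(f(y_i)-f(x_i)),
$$
$$
W_f=\frac4n\sum_{i=1}^n(f(y_i)-f(x_i))^2,\qquad V_f=\e_yW_f .
$$
Let $\Psi_f(x,y)$ be real measurable functions, integrable in $y$ and unchanged
when any $x_i$ is exchanged with $y_i$. Suppose that for some $\beta\in(0,1)$
and all $(x,y)$,
\begin{equation}
\p_\eps\bigl(R_nf\leq\Psi_f\mbox{ for all }f\in\F\bigr)\geq\beta.
\label{quant}
\end{equation}
The following bound is smaller than Panchenko's by a factor $e$. It also holds
for $-Q_nf$, since (\ref{quant}) is unaffected by changing the sign of $R_n$.

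\begin{theorem}
Assume (\ref{quant}), and let $L=\log\beta^{-1}$. For $t\geq L$,
$$
\p\Bigl(\exists f\in\F:\ Q_nf>\e_y\Psi_f+\sqrt{V_f\,t/n}\Bigr)
\leq\exp\bigl\{-(\sqrt t-\sqrt L)^2\bigr\}.
$$
Equality may be allowed in the event for those $f$ with $V_f>0$.
\end{theorem}
{\bf Proof.}
Let $p>0$ and $\kappa=(1+p)/4$. In the proof of Lemma \ref{cube}, define $g_k$
with $\kappa$ in place of $1/2$, and use the mean $H_kg=(\e_kg^{-p})^{-1/p}$,
which is again monotone and concave. With $b$ and $r$ as before and
$w=b-\kappa b^2$, inequality (\ref{step}) now follows from
$$
\frac{1+e^w}{2}\Bigl(\frac{1+r^p}{2}\Bigr)^{1/p}\leq 1.
$$
This is clear if $w\leq0$. If $0<w\leq b$, then $r\leq e^{-b}$ and
$(1+e^z)/2\leq e^{z/2+z^2/8}$ show that the logarithm of the left side is at
most $w/2+b^2/8-b/2+pb^2/8=0$. The same iteration therefore gives
\begin{equation}
\e g_n\leq(\e g_0^{-p})^{-1/p}.
\label{power}
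\end{equation}

Fix $(x,y)$ and apply (\ref{power}) to the affine functions
$\eps\mapsto\lambda(R_nf-\Psi_f)$, where $0\leq\lambda\leq N$ and $f$ runs over
a finite subset of $\F$. The squares of the coefficients of
$\eps_1,\ldots,\eps_n$ add up to $\lambda^2W_f/n$, and by (\ref{quant}) we have
$g_0=1$ with probability at least $\beta$. By monotone convergence,
$$
\e_\eps\exp\sup_{f\in\F,\,\lambda\geq0}
\Bigl(\lambda(R_nf-\Psi_f)-\kappa\lambda^2\frac{W_f}{n}\Bigr)\leq e^{L/p}.
$$
After integration in $(x,y)$ every $\eps$ makes the same contribution, so we may
take $\eps=(1,\ldots,1)$. Jensen's inequality in $y$ then gives
$$
\e\exp\sup_{f\in\F,\,\lambda\geq0}
\Bigl(\lambda(Q_nf-\e_y\Psi_f)-\kappa\lambda^2\frac{V_f}{n}\Bigr)\leq e^{L/p}.
$$
On the event in the theorem, this supremum is at least $t/(4\kappa)=t/(1+p)$.
Hence the probability of that event is at most $\exp\{L/p-t/(1+p)\}$. The case
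$t=L$ is trivial, and for $t>L$ we take $p=\sqrt L/(\sqrt t-\sqrt L)$.
\done

Inequality (\ref{power}) is a functional form of Theorem 4.3.1 in Talagrand
(1995), with $\alpha=1/p$. For related functional inequalities on general
product spaces, and their use for empirical processes, see Samson (2007).

\begin{thebibliography}{99}

\bibitem{BLM} Boucheron, S., Lugosi, G., Massart, P. (2013)
Concentration Inequalities: A Nonasymptotic Theory of Independence.
Oxford University Press.

\bibitem{Efron} Efron, B. (1969)
Student's $t$-test under symmetry conditions.
{\it J. Amer. Statist. Assoc.} {\bf 64} 1278--1302.

\bibitem{GGM} Gin\'e, E., G\"otze, F., Mason, D. (1997)
When is the Student $t$-statistic asymptotically standard normal?
{\it Ann. Probab.} {\bf 25} 1514--1531.

\bibitem{Maurey} Maurey, B. (1991)
Some deviation inequalities.
{\it Geom. Funct. Anal.} {\bf 1} 188--197.
Statement numbers refer to arXiv:math/9201216.

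\bibitem{Notes} MIT OpenCourseWare (2007)
Topics in Statistics: Statistical Learning Theory.
Lecture notes for course 18.465.

\bibitem{Pan} Panchenko, D. (2003)
Symmetrization approach to concentration inequalities for empirical processes.
{\it Ann. Probab.} {\bf 31} 2068--2081. arXiv:math/0405354.

\bibitem{Samson} Samson, P.-M. (2007)
Infimum-convolution description of concentration properties of product
probability measures, with applications.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 43} 321--338.

\bibitem{Ta88} Talagrand, M. (1988)
An isoperimetric theorem on the cube and the Khintchine-Kahane inequalities.
{\it Proc. Amer. Math. Soc.} {\bf 104} 905--909.

\bibitem{Ta95} Talagrand, M. (1995)
Concentration of measure and isoperimetric inequalities in product spaces.
{\it Publ. Math. I.H.E.S.} {\bf 81} 73--205.

\end{thebibliography}
\end{document}
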